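\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\def \Z{{\mathbb Z}}
\def \Q{{\mathbb Q}}
\def \C{{\mathbb C}}
\def \p{{\mathbb P}}
\def \cO{{\cal O}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Prym}{Prym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\rk}{rk}

\begin{document}
\title{Smooth images of moduli spaces of vector bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

In 1984, Lazarsfeld (\cite{L}) proved that the only smooth image of positive
dimension of $\p^n$ is $\p^n$, and asked about the images of the other rational
homogeneous varieties of Picard number one. The answer was given by Paranjape
and Srinivas (\cite{PS}) for quadrics and by Hwang and Mok (\cite{HM1}) in
general: a morphism from such a variety onto a smooth projective variety of
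positive dimension is an isomorphism, unless the target is a projective space.
The exception is unavoidable, since every projective variety is a finite
covering of a projective space. All these proofs depend on the abundance of
vector fields on the source.

Lazarsfeld's problem makes sense for any Fano manifold of Picard number one.
A classical series of such manifolds, with no vector fields at all, is formed
by the moduli spaces $SU_C(r,d)$ of stable bundles of rank $r$ with a fixed
determinant of degree $d$ on a curve $C$, where $r$ and $d$ are coprime. Here
the closest result is due to Hwang and Ramanan (\cite{HR}, Theorem 5.6): if $C$
and $C'$ have the same genus $g\geq 4$, every surjective morphism
$SU_C(r,d)\rightarrow SU_{C'}(r,d)$ is an isomorphism. More recently, Shao and
Zhong (\cite{SZ}) studied morphisms from Fano manifolds with big tangent bundle,
under a non-defectivity hypothesis on the minimal rational curves; but the
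tangent bundle of $SU_C(r,d)$ is not big. As far as we know, the problem for
an arbitrary target has remained open, even in rank two.

We solve it for all coprime $r$ and $d$, and for every curve in the range of
genera considered in \cite{HR}.

\

{\bf Theorem} {\it Let $C$ be a smooth complex projective curve of genus
$g\geq 4$, and let $r\geq 2$ and $d$ be coprime integers. Let
$f:SU_C(r,d)\rightarrow Y$ be a surjective morphism onto a smooth projective
variety of positive dimension. Then either $f$ is an isomorphism, or $Y$ is
the projective space of dimension $(r^2-1)(g-1)$.}

\

Some restriction on the genus is needed, as the statement is false for
$g=r=2$ (see Section 4).

As in \cite{L}, \cite{A}, \cite{S} and \cite{HM1}, we look at the inverse
images of rational curves of minimal degree on $Y$. If $Y$ is not a projective
space, these curves lift to $T^*Y$ and sweep out a coisotropic subvariety
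whose leaves are images of projective spaces. Pulling it back, one gets
complete leaves inside the fibers of the Hitchin map. We show that the
corresponding spectral curve must be integral, and then that it can be neither
smooth nor singular.

Throughout, a {\it general} point is a point outside a countable union of
proper closed subvarieties, and $\p(V)$ is the space of lines in $V$. We often
omit pull-backs from the notation.

\

{\bf 1. Preliminaries: the cotangent bundle of a Fano manifold}

\

Let $(M,\omega)$ be a smooth quasi-projective symplectic variety and
$W\subset M$ an irreducible closed subvariety of codimension $k$. It is
{\it coisotropic} if $(TW)^\perp\subset TW$ along its smooth locus. In this
case $(TW)^\perp$ is a foliation of rank $k$. By a {\it leaf} of $W$ we mean
the Zariski closure of a leaf of this foliation, and by a {\it general leaf}
the leaf through a general point.

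\

{\bf Lemma 1.1} {\it Let $W\subset M$ be any irreducible closed subvariety and
$\gamma:\p^m\rightarrow W$ a morphism whose image contains a general point $w$
of $W$. There are global sections of $\gamma^*T_M$ which are tangent to $W$
and span $TW$ at a general point of $\p^m$. At such a point, the image of
$d\gamma$ lies in $(TW)^\perp$.}

\

{\it Proof:} The morphisms $\p^m\rightarrow W$ are parametrized by countably
many smooth varieties $T$. The point $w$ is smooth on $W$, and is a regular
value of all the evaluation maps $\p^m\times T\rightarrow W$. The tangent
vectors to $T$ at $\gamma$ and the vector fields on $\p^m$ therefore give the
required sections. If $s$ is one of them, $\omega(s,d\gamma(\cdot))$ is a
holomorphic $1$-form on $\p^m$, so it is zero.

\

In particular, if $W$ is coisotropic, a complete rational curve in $W$ through
a general point lies in the leaf through this point.

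For the rest of this section, $Y$ is a Fano manifold of dimension $n$ and
Picard number one, different from $\p^n$. Choose a dominating component
${\cal K}$ of the space of rational curves on $Y$ whose anticanonical degree,
written $p+2$, is as small as possible. We regard its members as maps from
$\p^1$. A general member $\ell$ is {\it standard}, that is,
$$T_Y|_\ell=\cO(2)\oplus\cO(1)^p\oplus\cO^q,\qquad q=n-1-p$$
(\cite{K}, IV.2.9), and $q\geq 1$ because $Y\neq\p^n$ (\cite{CMS}).

For a general $y\in Y$, the members of ${\cal K}$ with a marked point over $y$
are free and form a smooth projective variety ${\cal K}_y$ of pure dimension
$p$, possibly disconnected. Taking the tangent direction at the marked point
defines a finite morphism ${\cal K}_y\rightarrow\p(T_yY)$ (\cite{Ke}), which is
birational onto its image ${\cal C}_y$ (\cite{HM2}, Theorem 1). At a standard
curve $\ell$, the affine tangent space to ${\cal C}_y$ is the fiber of
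$\cO(2)\oplus\cO(1)^p$. Its annihilator consists of the values at $y$ of the
$q$-dimensional space
$$V_\ell=H^0(\ell,\Omega_Y|_\ell).$$

Each element of $V_\ell$ lifts $\ell$ to $T^*Y$. Let $W_Y\subset T^*Y$ be the
closure of the union of these lifts, for all standard $\ell\in{\cal K}$. It is
irreducible, and its fiber $W_y$ over a general $y$ is the cone over the dual
variety of ${\cal C}_y$. {\it We denote by $k$ the codimension of $W_Y$.}

The next proposition was proved by Hwang (\cite{Hw}) when ${\cal C}_y$ is
smooth. We cannot assume this, so we give a proof. The projective space is
constructed as in \cite{Ar}.

\

{\bf Proposition 1.2} {\it The variety $W_Y$ is coisotropic. Its leaf through a
general point $(y,\xi)$ is the image of a morphism
$\iota:\p^k\rightarrow T^*Y$ which sends a point $o$ to $(y,\xi)$ and whose
projection $\varphi:\p^k\rightarrow Y$ is finite. A general line through $o$
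is mapped to a general member of ${\cal K}$, and $\varphi$ is an immersion
along this line.}

\

{\it Proof:} Let $\Lambda\subset T_yY$ be the conormal space to $W_y$ at $\xi$;
it has dimension $k$. By biduality, $\p(\Lambda)\subset{\cal C}_y$, and a
general point of $\p(\Lambda)$ is the direction of a general curve $\ell$ such
that $\xi$ extends to an element of $V_\ell$. As
${\cal K}_y\rightarrow{\cal C}_y$ is finite and birational, $\p(\Lambda)$ lifts
to ${\cal K}_y$.

Let $\varpi:U\rightarrow\p(\Lambda)$ be the corresponding family of curves, and
$\sigma\subset U$ the section of marked points. Our curves are immersed at $y$
(\cite{Ke}), so the normal bundle of $\sigma$ is $\cO(-1)$. Since
$H^1(\p(\Lambda),\cO(1))=0$, the $\p^1$-bundle $U$ is
$\p(\cO\oplus\cO(-1))$, which is the blow-up of $\p^k$ at a point $o$. The
evaluation map contracts $\sigma$ and descends to a finite morphism
$\varphi:\p^k\rightarrow Y$, with $d\varphi_o$ injective.

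The obstruction to extending $\xi$ from $\sigma$ to a section of $\Omega_Y|_U$
is a section of $R^1\varpi_*(\Omega_Y|_U(-\sigma))$. This sheaf is locally
free: all our curves are free, so $\Omega_Y|_U(-\sigma)$ has no sections on any
fiber. The obstruction vanishes at a general point, hence everywhere. We get a
morphism $U\rightarrow T^*Y$ contracting $\sigma$, and this gives $\iota$.

By Lemma 1.1, the $k$-dimensional tangent space to $\iota(\p^k)$ at a general
point is contained in $(TW_Y)^\perp$, so is equal to it. Thus $W_Y$ is
coisotropic and $\iota(\p^k)$ is a leaf. Finally, along a general line through
$o$, the map induced by $d\varphi$ on normal bundles is a map
$\cO(1)^{k-1}\rightarrow\cO(1)^p\oplus\cO^q$. It is given by a constant matrix
and is injective at $o$, so it is injective everywhere.

\

It follows that $\varphi$ is an immersion outside a subset of codimension at
least two. The ampleness of $T_{\p^k}$ restricts the way in which two leaves
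can meet.

\

{\bf Lemma 1.3} {\it Let $\iota,\iota'$ parametrize two general leaves,
possibly equal, with projections $\varphi,\varphi'$. Let $\Xi$ be a smooth
connected complete curve and $\alpha,\alpha':\Xi\rightarrow\p^k$ non-constant
maps such that $\varphi\alpha=\varphi'\alpha'$.

(i) Along $\Xi$, the covector field $\iota'\alpha'$ annihilates the image of
$d\varphi$.

(ii) Suppose that $\iota\alpha=\iota'\alpha'$ and that $\varphi$ is an
immersion at some point of $\alpha(\Xi)$. Then at a general point of $\Xi$ the
image of $d\iota'$ is contained in the image of $d\iota$.}

\

{\it Proof:} The ample bundle $\alpha^*T_{\p^k}$ has no non-zero map to
$\cO_\Xi$, whence (i).

For (ii), let $P\subset\p^k$ be the open set where $\varphi$ is an immersion.
On $P$, the image ${\cal T}$ of $d\iota$ is an isotropic subbundle of
$\iota^*T_{T^*Y}$. The sections from Lemma 1.1 lie in ${\cal T}^\perp$ and
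generate it generically. The bundle ${\cal T}^\perp/{\cal T}$ is symplectic, so
has trivial determinant, and every regular function on $P$ is constant. Hence
these sections generate ${\cal T}^\perp/{\cal T}$ everywhere on $P$. Since they
include the vector fields of $\p^k$, they generate ${\cal T}^\perp$ on $P$. For
each of these sections $s$, which is defined on all of $\p^k$, the map
$$\omega(s,d\iota'(\cdot)):\alpha'^*T_{\p^k}\rightarrow\cO_\Xi$$
vanishes by ampleness. So the image of $d\iota'$ lies in
$({\cal T}^\perp)^\perp={\cal T}$.

\

{\bf Proposition 1.4} {\it We have $2k\leq n$.}

\

{\it Proof:} Suppose that $2k>n$. Take a general $y$ and general points
$\xi,\xi'$ of any two components of $W_y$, possibly the same. The fiber product
of the corresponding maps $\varphi$ and $\varphi'$ has dimension at least
$2k-n>0$ at $(o,o)$, so contains a complete curve through this point. By Lemma
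1.3 (i), $\xi'$ annihilates the space $\Lambda$ attached to $\xi$. As $\xi$
varies, the spaces $\p(\Lambda)$ cover a dense subset of ${\cal C}_y$. So $W_y$
annihilates the linear span of ${\cal C}_y$ in $T_yY$, which has dimension at
least $p+1=n-q$.

It follows that the subspace of $T_y^*Y$ given by $V_\ell$ does not depend on
the standard curve $\ell$ through $y$. These subspaces define a saturated
subsheaf ${\cal V}\subset\Omega_Y$ of rank $q$. A general $\ell$ misses the
locus, of codimension at least two, where ${\cal V}$ is not a subbundle, and
${\cal V}|_\ell=V_\ell\otimes\cO$. Since $\Pic Y=\Z$, the determinant of
${\cal V}$ is trivial. This gives a non-zero holomorphic $q$-form on a Fano
manifold, which is impossible.

\

{\bf 2. A spectral curve argument}

\

Let $X=SU_C(r,d)$ be as in the Theorem, $n=(r^2-1)(g-1)$ its dimension, and $K$
the canonical bundle of $C$. There is a universal bundle on $C\times X$, and
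$\Pic X=\Z\Theta$ with $-K_X=2\Theta$ (\cite{R}). We need three facts about a
general bundle $E\in X$.

\

(a) Every subbundle $F\subset E$ of rank $r'$ satisfies
$r'd-r\deg F\geq r'(r-r')(g-1)$ (\cite{La}).

(b) There is no non-zero nilpotent map $E\rightarrow E\otimes K$ (\cite{Lau}).

(c) There are smooth rational curves of $\Theta$-degree $r$ through $E$, the
Hecke curves. The normal bundle of a general one is
$\cO(1)^{2r-2}\oplus\cO^{n-2r+1}$ (\cite{HR}, Sections 2 and 3).

\

From now on $M$ is the moduli space of stable Higgs bundles $(E,\theta)$, where
$E$ has rank $r$ and the given determinant, and
$\theta:E\rightarrow E\otimes K$ is traceless. It is a smooth symplectic
variety containing $T^*X$ as an open subset. The characteristic polynomial
defines the Hitchin map
$$h:M\rightarrow{\cal H}=\bigoplus_{i=2}^rH^0(K^i).$$
It is proper, its components Poisson-commute, and all its fibers have dimension
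$n=\dim{\cal H}$ (\cite{Hi}, \cite{Lau}, \cite{N}). A polynomial
$\chi\in{\cal H}$ defines a spectral curve $\pi:S\rightarrow C$ in the total
space of $K$. We have $\pi_*\cO_S=\bigoplus_{i=0}^{r-1}K^{-i}$, and the
arithmetic genus of $S$ is $n+g$. The monic polynomials of degree $m$ with
coefficients in $H^0(K),\dots,H^0(K^m)$ form a space of dimension
$m^2(g-1)+1$, and the monic factors of $\chi$ over $\C(C)$ are polynomials of
this kind.

Let $f:X\rightarrow Y$ be as in the Theorem. As $X$ has Picard number one, $f$
is finite. Its ramification divisor $R$ belongs to $|\rho\Theta|$ for some
integer $\rho\geq0$, and $f^*(-K_Y)=(\rho+2)\Theta$. So $Y$ is a Fano manifold
of Picard number one, and in particular is simply connected.

{\it Until the end of Section 3 we assume, for a contradiction, that
$Y\neq\p^n$ and that $f$ is not an isomorphism.} Then $\rho\geq1$, and Section
1 applies to $Y$. The images of the Hecke curves dominate $Y$, so the
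minimality of ${\cal K}$ gives
\begin{equation}\label{min}
p+2\leq(\rho+2)r.
\end{equation}

As in \cite{SZ}, we transport the foliation by the \'etale symplectic map
$T^*(X-R)\rightarrow T^*Y$. Let $W\subset M$ be the closure of an irreducible
component of the inverse image of $W_Y$. It is coisotropic of codimension $k$
and dominates $X$.

Take a general point $w=(E,\theta)$ of $W$, and let $\iota,\varphi$ be attached
to its image in $W_Y$. Let $\tilde Z$ be the normalization of the component of
$X\times_Y\p^k$ through $(E,o)$, let $u:\tilde Z\rightarrow\p^k$ be the
projection, and put $A=u^*\cO(1)$. Pulling back covectors gives a finite
morphism
$$j:\tilde Z\rightarrow X\times_YT^*Y\rightarrow T^*X,$$
whose image is the leaf of $W$ through $w$. So {\it this leaf is complete and
contained in $T^*X$}. We denote its normalization by $Z$.

Call a point of $\tilde Z$ {\it good} if, at its images in $\p^k$ and in $X$,
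the map $\varphi$ is an immersion and the images of $d\varphi$ and $df$ span
$T_Y$. On the good locus, $\tilde Z$ is smooth and immersed in $X$, and its
normal bundle is the pull-back of the normal bundle of $\varphi$.

\

{\bf Lemma 2.1} {\it The points of $\tilde Z$ which are not good form a subset
of codimension at least two, and $\tilde Z\rightarrow Z$ is \'etale in
codimension one. On $\tilde Z$ we have
\begin{equation}\label{can}
(\rho+2)\Theta\sim(p+2)A,\qquad K_{\tilde Z}\sim\rho\Theta-(k+1)A.
\end{equation}
Consequently $-K_Z\sim_{\Q}\kappa\Theta$ for some rational number $\kappa$.}

\

{\it Proof:} The universal family of free curves of ${\cal K}$ is smooth over
$Y$, so its fiber product with $X$ is smooth. By generic smoothness,
$X\times_Y\ell$ is smooth for a general $\ell\in{\cal K}$, which means that
$\ell$ is transversal to $f$. By Proposition 1.2, all points of $\tilde Z$ over
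a general line through $o$ are therefore good. Every divisor of $\tilde Z$
contains such a point, and this proves the first sentence. The first relation
in (\ref{can}) comes from computing the pull-back of $-K_Y$ in two ways. The
second is adjunction on the good locus. The last assertion follows by pushing
forward to $Z$.

\

{\bf Lemma 2.2} {\it The variety $D=h(W)$ satisfies
\begin{equation}\label{dim}
\dim D=n-k\geq n/2,
\end{equation}
and $W$ is an irreducible component of $h^{-1}(D)$. Every complete rational
curve in $M$ through $w$ lies in the leaf through $w$.}

\

{\it Proof:} Let $I\subset T_wM$ be the span of the Hamiltonian vector fields
of the components of $h$. It is isotropic. The general leaves are complete, so
$h$ is constant on them, and hence $I\subset T_wW$. Therefore
$I+(T_wW)^\perp$ is isotropic, and the rank of $dh$ on $T_wW$ is
$$\dim I/(I\cap(T_wW)^\perp)=\dim(I+(T_wW)^\perp)-k\leq n-k.$$
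On the other hand $\dim W=2n-k$ and the fibers of $h$ have dimension $n$. So
$\dim D=n-k$ and $W$ is a component of $h^{-1}(D)$. The inequality is
Proposition 1.4. A complete rational curve through $w$ lies in a fiber of $h$.
It is thus contained in $W$, the only component of $h^{-1}(D)$ through $w$,
and Lemma 1.1 applies.

\

Put $\chi=h(w)$. Our aim is to show that $\chi$ is irreducible. Suppose first
that $\chi=\chi_1\chi_2$, where $\chi_1,\chi_2$ are coprime monic polynomials
of positive degrees $r_1,r_2$. Then $E$ is an extension of Higgs bundles
$$0\rightarrow F\rightarrow E\rightarrow Q\rightarrow0,\qquad
F=\ker\chi_1(\theta).$$
In the rest of this section, $\Hom$, $\End$ and $\Ext$ refer to Higgs bundles.
The groups $\Ext^i(Q,F)$ are the hypercohomology groups of the complex
$Q^*\otimes F\rightarrow Q^*\otimes F\otimes K$ given by the commutator with
the Higgs fields. This map is generically bijective, as $\chi_1$ and $\chi_2$
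are coprime. So
$$\Hom(Q,F)=\Ext^2(Q,F)=0,\qquad\dim\Ext^1(Q,F)=r_1r_2(2g-2),$$
and likewise $\Hom(F,Q)=0$. Write $E_e$ for the Higgs bundle defined by
$e\in\Ext^1(Q,F)$, and let $e_0$ be the class of $E$.

\

{\bf Lemma 2.3} {\it The classes $e$ such that $E_e$ is not a stable Higgs
bundle form a closed subset of codimension at least two.}

\

{\it Proof:} Denote by a subscript $\eta$ the sheaf of rational sections. Each
extension splits uniquely at the generic point of $C$. So we can regard $e$ as
a map $Q\rightarrow F_\eta/F$ compatible with the Higgs fields, and then
$$E_e=\{(v,s)\in F_\eta\oplus Q\ |\ v\equiv e(s)\bmod F\}.$$
An invariant subbundle of $E_e$ has generic fiber $F'_\eta\oplus Q'_\eta$,
where $F'\subset F$ and $Q'\subset Q$ are invariant subbundles. Its degree is
\begin{equation}\label{deg}
\deg F'+\deg Q'-{\rm length}\ \bar e(Q'),
\end{equation}
where $\bar e:Q\rightarrow(F/F')_\eta/(F/F')$ is induced by $e$.

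Choose an effective divisor $\Sigma$ on $C$ whose ideal annihilates all the
maps $e$. The algebra $H^0(\cO_\Sigma)$ acts on $\Ext^1(Q,F)$. By (\ref{deg}),
its group of units, which is connected, preserves the closed set of non-stable
classes. Suppose that this set has a component of codimension one, with
equation $\Delta=0$. Then there are integers $m_c$ such that
$$\Delta(ae)=\prod_{c\in\Sigma}a(c)^{m_c}\,\Delta(e)$$
for all units $a$. Their sum is $\deg\Delta$, so $m_c>0$ for some $c$. Let
$t\in H^0(\cO_\Sigma)$ be equal to a local parameter at this point $c$, and to
$1$ at the other points. It is a limit of units, so $\Delta(te_0)=0$.

However, $E_{te_0}$ is stable. Indeed, take $F',Q'$ as above, with
$r'=\rk F'+\rk Q'$ strictly between $0$ and $r$. The stalk of $\bar e_0(Q')$ at
$c$ is generated by at most
$$\min(\rk Q',\rk F/F')\leq\min(r',r-r')$$
elements. Replacing $e_0$ by $te_0$ increases the degree (\ref{deg}) by at most
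this number. By (a), the corresponding subbundle $E'\subset E_{te_0}$ satisfies
$$r'd-r\deg E'\geq r'(r-r')(g-1)-r\min(r',r-r')>0,$$
because $(g-1)\max(r',r-r')\geq3r/2$. This is a contradiction.

\

A general line $\lambda\subset\p(\Ext^1(Q,F))$ through $[e_0]$ therefore maps
to $M$. By Lemma 2.2 it maps to the leaf through $w$, and so all the underlying
vector bundles are stable.

\

{\bf Lemma 2.4} {\it The line $\lambda$ lifts to the smooth locus of $Z$, and
$$-K_Z\cdot\lambda=r_1r_2(2g-2),\qquad\Theta\cdot\lambda=r_1d-r\deg F.$$}

{\it Proof:} The bundle ${\cal E}$ on $C\times\lambda$ is an extension of
$Q\boxtimes\cO$ by $F\boxtimes\cO(1)$, and $T_X|_\lambda$ is the first direct
image of its sheaf of traceless endomorphisms. By Riemann--Roch,
$$\deg T_X|_\lambda=\deg(F^*\otimes Q)-\deg(Q^*\otimes F)=2(r_1d-r\deg F).$$
This is the second formula.

For the first, let $T$ be a smooth dense open subset of the leaf over which $F$
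and $Q$ vary in families of Higgs bundles $F_t,Q_t$. Let $N_t\subset T_tT$ be
the space of vectors along which both families are trivial to first order.
Shrinking $T$, we may assume that $N_t$, $\End F_t$ and $\End Q_t$ have
constant dimensions. Being general, $w$ may be taken in $T$. Let
${\cal P}\rightarrow T$ be the projective bundle with fibers
$\p(\Ext^1(Q_t,F_t))$, and $\psi:{\cal P}^s\rightarrow M$ the classifying map
on the open set of stable Higgs bundles. By what we have just said, applied to
the general points of $T$, the map $\psi$ takes values in the leaf. Its image
contains $T$.

We claim that at every point $(t,[e])$ of ${\cal P}^s$ there is an exact
sequence
\begin{equation}\label{ker}
0\rightarrow(\End F_t\oplus\End Q_t)/\C^2\rightarrow\ker d\psi\rightarrow
N_t\rightarrow0.
\end{equation}
Since $\Hom(F_t,Q_t)=0$, the subobject $F_t\subset E_e$ is infinitesimally
rigid. So if a first-order deformation of the extension is trivial on $E_e$, it
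is trivial on $F_t$ and on $Q_t$. Conversely, a vector in $N_t$ lifts to
$\ker d\psi$ by keeping $e$ constant. By the same rigidity, the vertical
vectors in $\ker d\psi$ are the classes of $ae-eb$ modulo $\C e$, where
$(a,b)\in\End F_t\oplus\End Q_t$. As $E_e$ has only scalar endomorphisms, such
a class vanishes exactly when $a$ and $b$ are both scalar. This proves the
claim.

Thus $\psi$ has constant rank, equal to $k$. By the constant rank theorem, the
image of a small neighbourhood of any point is a smooth branch of the leaf.
Hence the lift ${\cal P}^s\rightarrow Z$ is a submersion into the smooth locus.
Along $\lambda$, the outer terms of (\ref{ker}) form trivial bundles. So
$-K_Z\cdot\lambda=-K_{\cal P}\cdot\lambda=\dim\Ext^1(Q,F)$.

\

{\bf Proposition 2.5} {\it The spectral curve $S$ of a general point of $W$ is
integral.}

\

{\it Proof:} Suppose that $\chi=\chi_1\chi_2$ as above. Exchanging the two
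factors gives a second line $\lambda'$, and by Lemma 2.4,
$K_Z\cdot\lambda=K_Z\cdot\lambda'\neq0$. Since $K_Z$ is proportional to
$\Theta$, we get $\Theta\cdot\lambda=\Theta\cdot\lambda'$, whence
$r_1d\equiv r_2d\bmod r$. As $d$ is prime to $r$, this forces $r_1=r_2=r/2$.
Counting the pairs $(\chi_1,\chi_2)$ with traceless product, we find
$$\dim D\leq2\Big(\frac{r^2}4(g-1)+1\Big)-g=\frac n2-\frac{g-3}2,$$
which contradicts (\ref{dim}). So $\chi$ is the $m$-th power of an irreducible
traceless polynomial. If $m\geq2$, then $\dim D\leq(r^2/m^2-1)(g-1)<n/2$,
again a contradiction.

\

{\bf 3. Proof of the Theorem}

\

As $S$ is integral, $h^{-1}(\chi)$ is the variety of torsion-free sheaves $L$
of rank one on $S$ such that $\pi_*L$ has the given determinant (\cite{BNR}).
Line bundles are dense in the compactified Jacobian of $S$ (\cite{AIK}).
Twisting by line bundles from $C$, one sees that they are also dense in
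$h^{-1}(\chi)$. So $w$ corresponds to a line bundle.

The group $\Prym(S)=\ker(\Nm:\Pic^0S\rightarrow\Pic^0C)$ acts on the fiber,
freely on the line bundles. Its Lie algebra is ${\cal H}^*$, and a linear
function on ${\cal H}$ acts by its Hamiltonian vector field. This is the
computation of \cite{Hi}, which does not use the smoothness of $S$: both vector
fields are given by the same \v Cech cocycle of polynomials in $\theta$.

Let $\nu:\tilde S\rightarrow S$ be the normalization and $\tilde g$ its genus.
The kernel $G_0$ of $\Pic^0S\rightarrow\Pic^0\tilde S$ is a connected linear
subgroup of $\Prym(S)$, of dimension $n+g-\tilde g$. We describe the leaves as
orbits of Hamiltonian flows, as Hwang and Oguiso (\cite{HO}) do for the
discriminant of a Lagrangian fibration.

\

{\bf Lemma 3.1} {\it The leaf through $w$ is the closure of the orbit of $w$
under a connected $k$-dimensional algebraic subgroup $G\subset\Prym(S)$. If $S$
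is singular, then $G=G_0$.}

\

{\it Proof:} A function vanishing on $D$ pulls back to a function vanishing on
$W$, whose Hamiltonian field is tangent to the leaves. So the conormal space to
$D$ at $\chi$ is a $k$-dimensional subalgebra of the Lie algebra of $\Prym(S)$
whose flows move $w$ inside its leaf. Let $G$ be the Zariski closure of the
subgroup it generates. The orbit $Gw$ is free and lies in the leaf, so
$\dim G=k$ and the orbit is dense in the leaf.

Suppose that $S$ is singular. The orbits of the subgroups ${\mathbb G}_m$ and
${\mathbb G}_a$ of $G_0$ are rational curves, so $G_0\subset G$ by Lemma 2.2.
It remains to show that $G$ is linear. It acts faithfully on $Z$, and the
exterior product of a basis of its Lie algebra is a non-zero section of $-K_Z$.
So $\kappa\geq0$ in Lemma 2.1. If $\kappa>0$, a multiple of $-K_Z$ embeds $Z$
equivariantly into a projective space, and $G$ is linear.

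If $\kappa=0$, our section has no zeros on the smooth locus of $Z$, which is
then a single orbit, isomorphic to $G$. Its complement has codimension at least
two, so the identity is joined to a general point by a complete irreducible
curve in $G$. Such a curve generates an abelian subvariety. Hence $G$ is an
abelian variety, which is impossible since it contains $G_0\neq0$.

\

{\bf Proposition 3.2} {\it The curve $S$ is singular.}

\

{\it Proof:} Suppose that $S$ is smooth. Then $Z$ is an abelian variety, and
$K_{\tilde Z}\sim0$ by Lemma 2.1. Put $\beta=(p+2)/(\rho+2)$, so that
$\beta\leq r$ by (\ref{min}). From (\ref{can}) we get $\rho\beta=k+1$, and
hence $p+2=k+1+2\beta$. Thus
\begin{equation}\label{low}
q=n-k-2\beta\geq\frac n2-2r.
\end{equation}
We shall contradict this by bounding $q$ from above.

Let $\ell$ be a general line through $o$, and $\Gamma$ the component of the
smooth curve $u^{-1}(\ell)$ through $(E,o)$. It parametrizes a non-constant
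family ${\cal L}$ of line bundles on $S$, and the corresponding family of
bundles on $C$ is ${\cal E}=(\pi\times1)_*{\cal L}$. Pulling back $V_\ell$, we
obtain a $q$-dimensional space $V\subset T_E^*X$ of traceless Higgs fields on
$E$, each of which extends to a map ${\cal E}\rightarrow{\cal E}\otimes K$ on
$C\times\Gamma$.

For $s\in S$, put ${\cal L}_s={\cal L}|_{\{s\}\times\Gamma}$. Let $C_1$ be the
normalization of the image of the map $S\rightarrow C\times\Pic\Gamma$,
$s\mapsto(\pi(s),{\cal L}_s)$. Then $\pi$ factors into a map $S\rightarrow C_1$
of degree $m$ and a map $\pi_1:C_1\rightarrow C$ of degree $r_1=r/m$.

We have $r_1\geq2$. Otherwise the homomorphism of Jacobians
$J(S)\rightarrow J(\Gamma)$ defined by ${\cal L}$ would factor through $\Nm$,
and its dual $J(\Gamma)\rightarrow J(S)$ would have image in $\pi^*J(C)$. But
this image is a non-zero abelian subvariety of $\Prym(S)$, and
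$\Prym(S)\cap\pi^*J(C)$ is finite.

For a general $c\in C$ we have
${\cal E}|_{\{c\}\times\Gamma}=\bigoplus_{\pi(s)=c}{\cal L}_s$. The summands
have the same degree, so there are no non-zero maps between two of them unless
they correspond to the same point of $C_1$. Every element of $V$ is therefore
$\cO_{C_1}$-linear. In other words, $E=\pi_{1*}E_1$ for a bundle $E_1$ of rank
$m$, and $V$ consists of maps $E_1\rightarrow E_1\otimes\pi_1^*K$. Their
characteristic polynomials define a morphism
$$V\rightarrow\bigoplus_{i=1}^mH^0(C_1,\pi_1^*K^i),$$
whose first component has trace zero in $H^0(K)$. By (b), the fiber over $0$
is a single point. Hence
$$q\leq\sum_{i=1}^mh^0(K^i\otimes\pi_{1*}\cO_{C_1})-g.$$

If $m=1$, then $C_1=S$ and this gives $q=1$. By (\ref{low}),
$(r^2-1)(g-1)\leq4r+2$, so $r=2$, $g=4$ and $n=9$. Then $k+2\beta=8$ with
$k\leq4$ and $\beta\leq2$. So $k=4$, $\beta=2$ and $\rho=(k+1)/\beta=5/2$, which
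is not an integer.

Let $m\geq2$, so that both $m$ and $r_1$ are at most $r/2$. The bundle
$\pi_{1*}\cO_{C_1}/\cO_C$ has rank $r_1-1$ and is a subsheaf of
$\bigoplus_{i=1}^{r-1}K^{-i}$. As $K$ is effective, it is also a subsheaf of
$(K^{-1})^{\oplus(r_1-1)}$. It follows that
\begin{align*}
q&\leq(m^2-1)(g-1)+(r_1-1)\big((m-1)^2(g-1)+2\big)\\
&=(m-1)(r-r_1+2)(g-1)+2(r_1-1)\\
&\leq(r^2/2-r)(g-1)+r-2.
\end{align*}
Together with (\ref{low}), this gives $(r-1/2)(g-1)\leq3r-2$, which is false
for $g\geq4$.

\

By Lemma 3.1 we now have $k=\dim G_0=n+g-\tilde g$, that is,
\begin{equation}\label{genus}
\tilde g=g+\dim D\geq g+n/2.
\end{equation}
This determines the singularities of $S$. The argument is the usual one for
families of curves of constant geometric genus (cf. \cite{AC}).

\

{\bf Lemma 3.3} {\it The singularities of $S$ are $k$ ordinary nodes, and the
kernel of $\Nm:J(\tilde S)\rightarrow J(C)$ is connected.}

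\

{\it Proof:} Consider the spectral curves parametrized by $D$ together with
their translates by sections of $K$. By (\ref{genus}), this is a
$\tilde g$-dimensional family of curves of geometric genus $\tilde g$. Since $S$
is general in $D$, near $S$ the family has a simultaneous normalization, along
which the singular points and their branches can be followed.

A tangent vector to the family gives a normal vector field $v$ along $\nu$.
Using the symplectic form $\omega_0$ of the total space of $K$, we get a
holomorphic $1$-form $\omega_0(v,d\nu(\cdot))$ on $\tilde S$. A non-zero tangent
vector is a polynomial of degree less than $r$, which does not vanish on $S$,
so it gives a non-zero form. For reasons of dimension, we obtain all
holomorphic $1$-forms on $\tilde S$. They have no common zero, so $\nu$ is an
immersion.

A singular point which is not a node thus has either two tangent branches, or
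three branches. At the corresponding two or three points of $\tilde S$, the
field $v$ is represented by one and the same vector, the velocity of the
singular point. So these points do not impose independent conditions on the
$1$-forms. By Riemann--Roch, there is a function on $\tilde S$ of degree
$\mu\in\{2,3\}$ whose poles are simple and lie over one point of $C$. It
defines a map $\tilde S\rightarrow C\times\p^1$, which is birational onto its
image because $\mu$ is prime and $C$ is not rational. The image has arithmetic
genus $rg+(r-1)(\mu-1)$ and a point with $\mu$ branches. Therefore
$$\tilde g-rg\leq(r-1)(\mu-1)-\frac{\mu(\mu-1)}2\leq2r-4.$$
But (\ref{genus}) gives
$$\tilde g-rg\geq(r-1)\Big(\frac{(r-1)(g-1)}2-1\Big)\geq
\frac{(r-1)(3r-5)}2>2r-4.$$
So $S$ is nodal, and the number of nodes is $\dim G_0=k$.

If the kernel of the norm is disconnected, $\tilde S\rightarrow C$ factors
through a connected \'etale covering $C_1\rightarrow C$ of some degree $m\geq2$
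(\cite{BL}, 11.4.3). Then $\chi$ is the norm of a monic polynomial of degree
$r/m$ with coefficients in the spaces $H^0(K_{C_1}^i)$. There are finitely many
possibilities for $C_1$, so $\dim D\leq(r^2/m-1)(g-1)<n/2$. This contradicts
(\ref{dim}).

\

{\it Proof of the Theorem:} Suppose first that $k=1$. Then $D$ is the
irreducible hypersurface of singular spectral curves. By \cite{HR}
(Propositions 4.1, 4.3 and Theorem 4.4), its inverse image in $T^*X$ is
irreducible, and a general point of it lies on a lift of a general Hecke curve.
By Lemma 2.2 this lift is the leaf. So $Z$ is a general Hecke curve, and
$\tilde Z=Z$ by Lemma 2.1. Its normal bundle in $X$ is a pull-back by
$u:Z\rightarrow\p^1$. By (\ref{can}), $2\deg u=\rho r+2$, so $\deg u\geq2$ and
this pull-back has no summand of degree one. This contradicts (c).

Now let $k\geq2$. We shall find two general leaves which meet along a complete
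curve with different tangent spaces, and see that Lemma 1.3 forbids this.

We use the standard description of the compactified Jacobian of a nodal curve
(\cite{OS}). Let $p_i,p_i'\in\tilde S$ be the points over the $i$-th node. To a
line bundle $L$ on $\tilde S$ one attaches the variety
$$Z(L)=\prod_{i=1}^k\p(L_{p_i}\oplus L_{p_i'})\cong(\p^1)^k.$$
Its point $(z_1,\dots,z_k)$ represents the subsheaf of $\nu_*L$ formed by the
sections whose pair of values at $(p_i,p_i')$ lies on the line $z_i$, for all
$i$. The variety $Z(L)$ is the normalization of the closure of a $G_0$-orbit.
The $L$ for which it maps to $h^{-1}(\chi)$ form a coset of the kernel of the
norm. By Lemma 3.3 this coset is irreducible. So $h^{-1}(\chi)$ is irreducible
and lies in $W$, and for a general $L$ in the coset, $Z(L)$ is the
normalization of a general leaf. The same then holds for $L'=L(p_1-p_1')$,
which has the same norm as $L$.

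Since $L(-p_1')=L'(-p_1)$, the divisor $\{z_1=L_{p_1}\}$ of $Z(L)$ and the
divisor $\{z_1=L'_{p_1'}\}$ of $Z(L')$ parametrize the same sheaves. Call this
common divisor $B\cong(\p^1)^{k-1}$. {\it At each point of $B$, the tangent
spaces of $Z(L)$ and $Z(L')$ have different images in $T_M$.} Indeed, near the
first node a sheaf of $B$ is the sum $\cO_1\oplus\cO_2$ of the structure
sheaves of the two branches, and a first-order deformation of it has a class in
the local group
$$\Ext^1(\cO_1,\cO_2)\oplus\Ext^1(\cO_2,\cO_1)=\C\oplus\C.$$
Vectors tangent to $B$ have class zero. In $Z(L)$, the sheaf with
$z_1=(1:\epsilon)$ is locally the extension of $\cO_1$ by $\cO_2$ with class
$\epsilon$. So the tangent space of $Z(L)$ maps onto the first summand.
Similarly, that of $Z(L')$ maps onto the second.

On the other hand, $Z(L)$ and $Z(L')$ are smooth and simply connected. By Lemma
2.1 and the purity of the branch locus, they coincide with the corresponding
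varieties $\tilde Z$ and $\tilde Z'$. Let $u,\iota,\varphi$ and
$u',\iota',\varphi'$ be the maps attached to them. As $B$ is a divisor of
positive dimension, there is a smooth complete curve $\Xi\subset B$ whose
general point is good in both. The restrictions of $\varphi u$ and
$\varphi'u'$ to $\Xi$ agree, so $\iota u$ and $\iota'u'$ are two sections of
the same bundle $\Omega_Y|_\Xi$. They have the same pull-back to $X$, so their
difference annihilates the image of $df$. By Lemma 1.3 (i), both annihilate the
image of $d\varphi$. At a good point these two images span $T_Y$. Hence
$\iota u=\iota'u'$ on $\Xi$.

By Lemma 1.3 (ii), $d\iota$ and $d\iota'$ have the same $k$-dimensional image
${\cal T}$ at a general point of $\Xi$. By transversality, the tangent spaces
of $\tilde Z$ and $\tilde Z'$ at this point both map onto the subspace
$T_X\times_{T_Y}{\cal T}$ of the tangent space of $X\times_YT^*Y$. They
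therefore have the same image in the tangent space of $T^*X\subset M$. This
contradiction proves the Theorem.

\

{\bf 4. Concluding remarks}

\

Every non-constant morphism from $X$ to a projective variety is finite. So the
Theorem can be restated as follows.

\

{\bf Corollary 4.1} {\it Let $g\geq4$ and $(r,d)=1$. A non-constant morphism
from $SU_C(r,d)$ to a smooth projective variety of the same dimension, other
than the projective space, is an isomorphism.}

\

In particular, $SU_C(r,d)$ is not a finite covering of a smooth quadric, or of
any other rational homogeneous variety different from $\p^n$. For maps between
moduli spaces of equal dimension, one no longer has to assume that the two
sides have the same genus, rank and degree.

For $g=r=2$ and $d$ odd, $SU_C(r,d)$ is a smooth intersection of two quadrics
in $\p^5$ (\cite{Ne}). The projection from the vertex of a singular quadric of
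the pencil makes it a double covering of a smooth three-dimensional quadric, so
the Theorem fails in this case. We have not settled the cases $g=3$ and
$g=2$, $r\geq3$, where several of the inequalities above are too weak.

When $r$ and $d$ are not coprime, the theorem of \cite{HR} still holds for the
stable loci, but our proof does not apply. Besides the smoothness of $X$, it
uses coprimality in an essential way in Proposition 2.5.

\end{document}
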